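# The Complex Beta Integral from Liouville's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of the six-parameter beta integral over the field of complex numbers, found by Sarkissian and Spiridonov and by Derkachov and Manashov. A telescoping relation shows that the ratio of the two sides is periodic in the parameters, and Stirling's formula shows that it grows at most polynomially. The ratio is therefore a constant, which is fixed by a Poisson kernel limit. No other summation or integration formula is needed, and integer and half-integer discrete variables are treated together. The transformation generating the $W(E_7)$ symmetry follows as a corollary.

## 1 Introduction

Euler's beta integral
$$
\int_0^1x^{\alpha-1}(1-x)^{\beta-1}\,dx=\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)},\qquad \operatorname{Re}\alpha,\ \operatorname{Re}\beta>0,
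$$
can be computed by showing that the ratio of its two sides is periodic in $\alpha$ and then that this periodic function is constant. Difference equations serve the same purpose for many of its descendants. Wilf and Zeilberger [12] used them for the Askey–Wilson integral, Spiridonov [11] for the elliptic beta integral, and Sarkissian and Spiridonov [8] for the hyperbolic integral on a lens space.

Here we consider the member of this family built from the gamma function of the complex field [4],
$$
\mathbf\Gamma(x,m)=\frac{\Gamma\big(\frac{m+ix}2\big)}{\Gamma\big(1+\frac{m-ix}2\big)},\qquad x\in\mathbb C,\quad m\in\mathbb Z .
$$
Let $\nu\in\{0,\frac12\}$, and let $a_k\in\mathbb C$ and $n_k\in\mathbb Z+\nu$, $k=1,\dots,6$, satisfy
$$
\sum_{k=1}^6a_k=-2i,\qquad \sum_{k=1}^6n_k=0,\qquad \operatorname{Im}a_k<0. \tag{1}
$$
The main result of [7] is the evaluation
$$
\frac1{8\pi}\sum_{N\in\mathbb Z+\nu}\int_{-\infty}^\infty(y^2+N^2)\prod_{k=1}^6\mathbf\Gamma(a_k\pm y,n_k\pm N)\,dy=\prod_{1\le j<k\le6}\mathbf\Gamma(a_j+a_k,n_j+n_k), \tag{2}
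$$
together with its analytic continuation in the $a_k$. Here and below $f(a\pm y,n\pm N):=f(a+y,n+N)f(a-y,n-N)$. A special case appeared earlier in the work of Kels [5].

We know of two derivations of (2). In [7] it is a singular limit of the hyperbolic beta integral. That route needs the hyperbolic evaluation and control of a limit in which infinitely many poles pinch the contour; see [2] for the uniform estimates required in related degenerations. Derkachov and Manashov [3] obtain (2), along with its multidimensional version, as a residue of an integral of one dimension higher. They compute that integral using a determinant representation, a factorized sum over residues, Gustafson's multiple series summation and a trigonometric identity.

The proof in Sections 2–4 uses only elementary properties of Euler's gamma function and basic complex analysis. Its plan, a telescoping relation followed by normalization at a pinch of the contour, is taken from [11, 12]. In [11] constancy follows because the shifts by two periods generate a dense set. The shifts available for (2) generate only a discrete group, so we use a growth argument instead, as in Wielandt's characterization of $\Gamma(x)$ [6]. This is easy here because $\mathbf\Gamma$ has power-like behaviour, so that a crude bound suffices. Sections 5 and 6 treat deformed contours and the symmetry transformation.

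## 2 The complex gamma function and a growth estimate

It is convenient to rotate the continuous argument and write
$$
G(s,m):=\mathbf\Gamma(-is,m)=\frac{\Gamma\big(\frac{m+s}2\big)}{\Gamma\big(1+\frac{m-s}2\big)} .
$$
The reflection formula for $\Gamma$, the definition, and $\Gamma(x+1)=x\Gamma(x)$ give, respectively,
$$
G(s,-m)=(-1)^mG(s,m),\qquad G(s,m)G(2-s,m)=1, \tag{3}
$$
$$
G(s+1,m+1)=\tfrac12(s+m)\,G(s,m). \tag{4}
$$
The poles of $G(\cdot,m)$ are at $s=-|m|-2\ell$, $\ell\in\mathbb Z_{\ge0}$. Thus $G$ is holomorphic for $\operatorname{Re}s>0$, and by (3) it has no zeros for $0<\operatorname{Re}s<2$.

We need one estimate. If $\operatorname{Re}s$ stays in a bounded interval and $s$ stays a fixed distance away from the poles of $G(\cdot,m)$, then
$$
|G(s,m)|\le C\,(1+|s|+|m|)^{\operatorname{Re}s-1}, \tag{5}
$$
with $C$ independent of $s$ and $m$. Indeed, by (3) we may take $m\ge0$. Put $s=\sigma+i\tau$ and $v=(m+i\tau)/2$. Conjugating the denominator and applying Stirling's formula [1], we find
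$$
|G(s,m)|=\left|\frac{\Gamma(v+\sigma/2)}{\Gamma(v+1-\sigma/2)}\right|\sim|v|^{\sigma-1},\qquad v\to\infty,\quad\operatorname{Re}v\ge0,
$$
uniformly for bounded $\sigma$. The points with bounded $v$ lie in a compact set on which $G$ is continuous. This proves (5).

Now put $z_k=ia_k$ and $t=iy$, and define
$$
\Delta(t,N;z,n)=(N^2-t^2)\prod_{k=1}^6G(z_k\pm t,n_k\pm N),\qquad P(z,n)=\prod_{j<k}G(z_j+z_k,n_j+n_k),
$$
$$
\langle f\rangle=\frac1{8\pi}\sum_{N\in\mathbb Z+\nu}\int_{-\infty}^\infty f(iy,N)\,dy,\qquad I(z,n)=\langle\Delta\rangle,\qquad R=\frac IP .
$$
Conditions (1) say that $z$ and $n$ belong to
$$
D=\Big\{z\in\mathbb C^6:\ \sum z_k=2,\ \operatorname{Re}z_k>0\Big\},\qquad \Lambda_\nu=\Big\{n\in(\mathbb Z+\nu)^6:\ \sum n_k=0\Big\}.
$$
On $D$ we have $0<\operatorname{Re}(z_j+z_k)<2$, so $P$ is holomorphic and nonzero. We must prove that $R=1$.

Set $\rho=1+|t|+|N|$ and $\rho_k=1+|z_k|+|n_k|$. The triangle inequality gives
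$$
\rho/\rho_k\le1+|z_k\pm t|+|n_k\pm N|\le\rho\rho_k \tag{6}
$$
for either sign. Let $z\in D$ with all $\operatorname{Re}z_k\ge\delta>0$, and let $t\in i\mathbb R$. Then (5), (6) and the second relation in (3) yield
$$
|\Delta|\le C_\delta\,\rho^{-6}\prod_k\rho_k^2,\qquad \frac1{|P|}=\prod_{j<k}|G(2-z_j-z_k,n_j+n_k)|\le C_\delta\prod_{j<k}\rho_j\rho_k .
$$
Since $\langle\rho^{-\alpha}\rangle<\infty$ for $\alpha>2$, the left-hand side of (2) converges absolutely and locally uniformly. Hence $R$ is holomorphic in $z\in D$, and
$$
|R(z,n)|\le C'_\delta\prod_k\rho_k^7\qquad\text{when all }\operatorname{Re}z_k\ge\delta. \tag{7}
$$

The function $R$ is invariant under permutations of the pairs $(z_k,n_k)$. It also satisfies
$$
R(z,-n)=R(z,n). \tag{8}
$$
Indeed, by (3) the substitution $(n,N)\to(-n,-N)$ multiplies $\Delta$ by $(-1)^{2\sum n_k}=1$ and $P$ by $(-1)^{5\sum n_k}=1$.

## 3 Recurrence relation

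Let $e_1,\dots,e_6$ be the standard basis vectors and $d=e_1-e_2$. Take $n\in\Lambda_\nu$ and $z\in D$ with $\operatorname{Re}z_2>1$, and put
$$
w=z-e_2,\qquad l=n-e_2,\qquad b_k=\tfrac12(w_k+l_k),\qquad u=\tfrac12(N+t).
$$
Then $\operatorname{Re}w_k>0$, $\sum w_k=1$ and $\sum b_k=0$. By the last equality, the even polynomial
$$
p(u)=\frac1{2u}\Big(\prod_{k=1}^6(b_k+u)-\prod_{k=1}^6(b_k-u)\Big)
$$
has no $u^4$ term. It is therefore linear in $u^2$, whence
$$
p(b_2)(b_1^2-u^2)-p(b_1)(b_2^2-u^2)=(b_1^2-b_2^2)\,p(u). \tag{9}
$$
Its definition also shows that $p(b_j)=\prod_{k\ne j}(b_j+b_k)$. Writing $\Delta_0=\Delta(t,N;w,l)$, we obtain from (4)
$$
\Delta(t,N;w+e_j,l+e_j)=(b_j^2-u^2)\Delta_0,\qquad P(w+e_j,l+e_j)=p(b_j)P(w,l). \tag{10}
$$

The product $p(u)\Delta_0$ telescopes. Namely, let
$$
F(t,N)=(N-t)\prod_{k=1}^6G(w_k+t,l_k+N)\,G(w_k+1-t,l_k+1-N).
$$
Applying (4) again, we have
$$
F(t+1,N+1)-F(t,N)=(N-t)\,2u\,p(u)\prod_{k=1}^6G(w_k\pm t,l_k\pm N)=p(u)\Delta_0 .
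$$
In the strip $0\le\operatorname{Re}t\le1$, all continuous arguments of $G$ in $F$ have positive real part. So $F$ is holomorphic there, and by (5) and (6) it is $O(\rho^{-3})$, the exponent being $1+\sum_k(2\operatorname{Re}w_k-1)$. We may therefore shift the summation index by one and move each contour from $\operatorname{Re}t=1$ to $\operatorname{Re}t=0$. This gives $\langle p(u)\Delta_0\rangle=0$.

Multiplying (9) by $\Delta_0$ and applying $\langle\cdot\rangle$, we get
$$
p(b_2)\,I(w+e_1,l+e_1)=p(b_1)\,I(w+e_2,l+e_2).
$$
Both points $w+e_1=z+d$ and $w+e_2=z$ lie in $D$, where $P\neq0$. By (10), we may thus divide by $p(b_1)p(b_2)P(w,l)$, and we obtain $R(z+d,n+d)=R(z,n)$. Applying this to $-n$ and using (8), we arrive at
$$
R(z+d,n+d)=R(z+d,n-d)=R(z,n),\qquad z\in D,\quad \operatorname{Re}z_2>1. \tag{11}
$$

## 4 Evaluation of the beta integral

We first show that $R$ is constant. Fix $n\in\Lambda_\nu$ and $z\in D$ with $\operatorname{Re}z_2>1$. The functions
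$$
f_0(\lambda)=R(z+\lambda d,n),\qquad f_1(\lambda)=R(z+\lambda d,n+d)
$$
are holomorphic for $-\operatorname{Re}z_1<\operatorname{Re}\lambda<\operatorname{Re}z_2$. By (7) they grow at most polynomially in the closed strip $0\le\operatorname{Re}\lambda\le1$. For $\lambda$ near the imaginary axis, (11) reads
$$
f_0(\lambda+1)=f_1(\lambda),\qquad f_1(\lambda+1)=f_0(\lambda).
$$
Consequently, translates of $f_0$ and $f_1$, placed alternately on the strips $j\le\operatorname{Re}\lambda\le j+1$, $j\in\mathbb Z$, form an entire function of period $2$ and polynomial growth. By Liouville's theorem it is a polynomial, and a periodic polynomial is constant. So $f_0$ and $f_1$ are equal to the same constant.

Thus the derivative of $R(z,n)$ in the direction $d$ and the difference $R(z,n+d)-R(z,n)$ both vanish for $\operatorname{Re}z_2>1$. They are holomorphic on the convex domain $D$, so they vanish throughout $D$. By permutation symmetry, $d$ may be replaced by any $e_j-e_k$. These vectors span the tangent space of $D$, and their integer combinations connect any two points of $\Lambda_\nu$. Hence $R$ is a constant $R_\nu$, depending only on $\nu$.

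To find $R_\nu$, put $\kappa=1-\nu$ and choose
$$
n=(\kappa,-\kappa,\kappa,-\kappa,\kappa,-\kappa),\qquad z=(\varepsilon,\varepsilon,r,r,r,r),\qquad r=\tfrac12(1-\varepsilon),\quad 0<\varepsilon\le\tfrac12 .
$$
For real $x$ and $y$ we have $G(x-iy,-m)=(-1)^m\overline{G(x+iy,m)}$. Each of the three pairs of parameters $(x,\kappa)$, $(x,-\kappa)$ therefore contributes to $\Delta$ the factor $(-1)^{2\nu}W_x(y,N)$, where
$$
W_x(y,N)=|G(x+iy,N+\kappa)\,G(x+iy,N-\kappa)|^2
$$
is even in $N$. It follows that
$$
I=\frac{(-1)^{2\nu}}{8\pi}\sum_{N\in\mathbb Z+\nu}\int_{-\infty}^\infty(y^2+N^2)\,W_\varepsilon(y,N)\,W_r(y,N)^2\,dy .
$$

Let $\varepsilon\to0^+$. For $N\ne\pm\kappa$ no pole approaches the contour, so by (5) the integrand is $O(\rho^{-6})$ uniformly in $\varepsilon$. The sum of these terms stays bounded.

In the two equal terms $N=\pm\kappa$ we use $G(s,0)=2G(s+1,1)/s$. The integrand becomes $h_\varepsilon(y)/(\varepsilon^2+y^2)$, where
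$$
h_\varepsilon(y)=4(y^2+\kappa^2)\,|G(1+\varepsilon+iy,1)\,G(\varepsilon+iy,2\kappa)|^2\,W_r(y,\kappa)^2 .
$$
This function is continuous on $\{0\le\varepsilon\le\frac12,\ y\in\mathbb R\}$. By (5) it is $O((1+|y|)^{-4})$ uniformly in $\varepsilon$, and in particular bounded. Since $G(1,1)=1$ and $G(0,2\kappa)=1/\kappa$,
$$
h_0(0)=4E,\qquad E:=G(\tfrac12,0)^4\,G(\tfrac12,2\kappa)^4>0 .
$$
The substitution $y=\varepsilon x$ and dominated convergence now give
$$
\lim_{\varepsilon\to0^+}\varepsilon I=\frac{(-1)^{2\nu}}{8\pi}\cdot2\int_{-\infty}^\infty\frac{4E\,dx}{1+x^2}=(-1)^{2\nu}E .
$$

On the other side, collecting the fifteen factors of $P$ with the help of (3), we have
$$
P=(-1)^{2\nu}\,G(2\varepsilon,0)\cdot G(\varepsilon+r,0)^4G(\varepsilon+r,2\kappa)^4\cdot G(2r,0)^4G(2r,2\kappa)^2 .
$$
Here $\varepsilon G(2\varepsilon,0)=\Gamma(1+\varepsilon)/\Gamma(1-\varepsilon)\to1$, and $G(1,m)=1$ for $m\ge0$. So $\varepsilon P\to(-1)^{2\nu}E$ as well. Therefore $R_\nu=1$, and formula (2) is proved. ∎

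## 5 General contours of integration

We now drop the restriction $\operatorname{Im}a_k<0$ and keep the two balancing conditions in (1). For each $N$, the poles of the integrand in (2) belong to the two families
$$
y=-a_k+i(|n_k+N|+2\ell),\qquad y=a_k-i(|n_k-N|+2\ell),\qquad k=1,\dots,6,\quad\ell\in\mathbb Z_{\ge0}.
$$
Let $\Omega$ be the set of $a$ for which these families are disjoint for every $N$. It is the complement, in the space $\sum a_k=-2i$, of a locally finite union of complex hyperplanes. Hence it is open and connected.

For $a\in\Omega$, integrate the $N$th term along a contour that passes below the first family and above the second, and follows the real axis outside a bounded set. For large $|N|$ take the real axis itself. By Cauchy's theorem the result does not depend on these choices. The same contours serve for all nearby $a$, and the bound $O(\rho^{-6})$ holds locally uniformly by (5) and (6). The left-hand side of (2) is therefore holomorphic on $\Omega$.

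So is the right-hand side. Its poles are at $a_j+a_k=i(|n_j+n_k|+2\ell)$, and there the two families meet for $N=n_k$. By the identity theorem, (2) holds on all of $\Omega$ with these contours. This includes the continuation to real values of $a_k$ considered in [7].

## 6 Transformation rule

The transformation that generates the $W(E_7)$ symmetry together with permutations [7, Section 4] follows from (2) by the double integration argument of [10].

Take eight pairs $z_k\in\mathbb C$, $n_k\in\mathbb Z+\nu$ with $\sum z_k=4$ and $\sum n_k=0$, and set
$$
J_\nu(z,n)=\Big\langle(N^2-t^2)\prod_{k=1}^8G(z_k\pm t,n_k\pm N)\Big\rangle .
$$
By (5) and (6) the integrand is $O(\rho^{-6})$, so $J_\nu$ is holomorphic when all $\operatorname{Re}z_k>0$. Put
$$
L=\sum_{k=1}^4n_k,\qquad c=1-\frac12\sum_{k=1}^4z_k,\qquad (\tilde z_k,\tilde n_k)=\begin{cases}(z_k+c,\ n_k-L/2),&k\le4,\\ (z_k-c,\ n_k+L/2),&k\ge5.\end{cases}
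$$
Define $\mu\in\{0,\frac12\}$ by $\tilde n_k\in\mathbb Z+\mu$. Assume that all $z_k$ and $\tilde z_k$ have positive real parts and, for the moment, that $\operatorname{Re}c>0$.

Consider the function
$$
(N^2-t^2)(M^2-s^2)\,G\big(c\pm t\pm s,-\tfrac L2\pm N\pm M\big)\prod_{k=1}^4G(z_k\pm t,n_k\pm N)\prod_{k=5}^8G(\tilde z_k\pm s,\tilde n_k\pm M)
$$
of $t,s\in i\mathbb R$, $N\in\mathbb Z+\nu$ and $M\in\mathbb Z+\mu$. The four factors containing $c$ are bounded, because $0<\operatorname{Re}c<1$. The rest is $O\big((\rho\rho')^{-2-4\operatorname{Re}c}\big)$, where $\rho'=1+|s|+|M|$. So Fubini's theorem applies.

Formula (2) evaluates the sum-integral over $(t,N)$, and it also evaluates the one over $(s,M)$. We equate the two results and cancel the nonzero factor $G(2c,-L)$:
$$
J_\mu(\tilde z,\tilde n)\prod_{1\le j<k\le4}G(z_j+z_k,n_j+n_k)=J_\nu(z,n)\prod_{5\le j<k\le8}G(\tilde z_j+\tilde z_k,\tilde n_j+\tilde n_k).
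$$
If $\{j,k,j',k'\}=\{5,6,7,8\}$, then $\tilde z_j+\tilde z_k=2-z_{j'}-z_{k'}$ and $\tilde n_j+\tilde n_k=-n_{j'}-n_{k'}$. We invert the last product using (3), which produces the sign $(-1)^{3L}=(-1)^L$. The result is
$$
J_\nu(z,n)=(-1)^L\prod_{1\le j<k\le4}G(z_j+z_k,n_j+n_k)\prod_{5\le j<k\le8}G(z_j+z_k,n_j+n_k)\;J_\mu(\tilde z,\tilde n).
$$
Both sides are holomorphic on the convex domain $\operatorname{Re}z_k>0$, $\operatorname{Re}\tilde z_k>0$, so the assumption $\operatorname{Re}c>0$ can be dropped. With $z_k=ia_k$, this is transformation rule I of [7], with the same domain of parameters.

## 7 Conclusion

The evaluation (2) rests on three elementary facts: the bound (5), the linearity of $p(u)$ in $u^2$, and the concentration of the Poisson kernel. The balancing condition enters the recurrence by removing the $u^4$ term of $p$, and the value of $\nu$ matters only through a sign in the normalization.

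Difference equations for the eight-parameter function were obtained in [9] by degeneration from the hyperbolic level. The argument above needs no such limit, and it makes no claim about the degeneration process itself. It would be interesting to see whether the same growth argument, combined with the multivariable telescoping relations of [11], proves the multidimensional integrals of [3].
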